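\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[First Integrals and Real Separatrices]
{First Integrals and Real Separatrices in Dimension Three: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mol and Sanz S\'anchez: a non-constant
analytic first integral forces a real analytic vector field at $(\R^3,0)$ to
have a real formal separatrix. The separatrix is found by applying the
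Poincar\'e--Hopf formula on a small sphere and on a resolution of the special
fiber. An explicit polynomial vector field, built on Euler's equation, shows
that there may be no convergent one.
\end{abstract}
\maketitle

\section{Introduction}

This note contains a new proof of the following theorem of Mol and Sanz
S\'anchez \cite{MS}.

\begin{theorem}\label{th:main}
Every germ $X$ of real analytic vector field at $(\R^3,0)$ with a non-constant
analytic first integral has a real formal separatrix. There are such germs
without any real analytic separatrix.
\end{theorem}

A \emph{first integral} is a germ $f$ such that $X(f)=0$. We take $f$ real: if
a holomorphic one is given, its real or its imaginary part on $\R^3$ will do.
A \emph{real formal separatrix} is a curve
$\g\in(t\R[[t]])^3\setminus\{0\}$ such that $X(\g)=\mu\g'$ for some
$\mu\in\R[[t]]$. It is \emph{analytic} if it has a convergent parametrization.
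If $X(0)\neq0$, the orbit of the origin is an analytic separatrix, so we assume
throughout that $X(0)=0$. The invariance condition is then equivalent to
\[
X(\g)\wedge\g'=0,
\]
because the order of $X(\g)$ exceeds that of $\g'$. We first place the theorem
among the known results.

\medskip

\emph{Dimension two.} Complex separatrices always exist, by Camacho and Sad
\cite{CS}, but a center has no real one. Risler \cite{Ris} and Cabrera and Mol
\cite{CM} obtain real separatrices from parity conditions, by counting
arguments on the reduction of singularities. Risler also gives an example whose
real separatrices all diverge.

\medskip

\emph{Dimension three.} Here even complex separatrices may be missing, as
G\'omez-Mont and Luengo showed \cite{GL}. The only earlier proof of
Theorem~\ref{th:main} that we know is the original one. It constructs simply
connected pieces of the fibers of $f$ near the special fiber $Z$, by following
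a gradient flow on a real blow-up of $\R^3$. This uses \L ojasiewicz's
retraction, center manifolds, the solution of Thom's gradient conjecture and
results of Moussu. A theorem of Brunella excludes the case $Z=\{0\}$. One sheet
of $Z$ is shown to carry index zero, and a study of the phase portrait on its
resolution yields the separatrix. Divergence in the example is obtained from
the Martinet--Ramis moduli and Elizarov's formula for their derivative.

\medskip

\emph{Higher dimension.} The statement fails in every dimension $n\geq4$; see
the introduction of \cite{MS}.

\medskip

We keep from \cite{MS} the idea of computing an index on $Z$ and interpreting
it after reduction of singularities. Like that paper, we use the theorems of
Hironaka and Seidenberg. Beyond these we need only the Poincar\'e--Hopf formula
and basic facts on analytic sets. No statement of \cite{MS} is assumed, and
neither the nearby fibers nor the phase portrait are studied.

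The plan is as follows. In Section~\ref{sec:fiber} we reduce to the case where
$Z$ is smooth off the origin. In Section~\ref{sec:index} we project $X$ onto a
small sphere and read off that its total winding number along the link of $Z$
is $-1$. In Section~\ref{sec:proof} we deduce that, on a resolution of $Z$
whose divisor has $c$ corners, the indices of the singular points add up to
$-c-1$. Each index is at least $-1$, so there is a saddle away from the
corners, and it provides the separatrix. Section~\ref{sec:example} contains the
example.

\section{About the special fiber}\label{sec:fiber}

We use the \emph{Curve Selection Lemma} \cite{Loj,Mil}: if $0$ lies in the
closure of a semianalytic set $A\subset\R^3\setminus\{0\}$, there is an
analytic curve $\g$ with $\g(0)=0$ and $\g(t)\in A$ for all small $t>0$.

Let $f$ be a non-constant first integral of $X$ with $f(0)=0$. Write
$f=\pm f_1^{n_1}\cdots f_r^{n_r}$, with $f_1,\dots,f_r$ irreducible and
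pairwise non-associated, and put
\[
h=f_1\cdots f_r,\qquad Z=h^{-1}(0),\qquad
V=h\,\frac{\nabla f}{f}=\sum_{j=1}^r n_j\,\frac{h}{f_j}\,\nabla f_j .
\]
The vector field $V$ is analytic and $\la V,X\ra=0$. This relation shows that
$f_j$ divides $X(f_j)$ for each $j$. Hence $X(h)=kh$ for some analytic germ
$k$, and $Z$ is invariant by $X$. The following reduction is also made in
\cite{MS}.

\begin{lemma}\label{lem:isolated}
Either $X$ has a real analytic separatrix, or
\begin{quote}
{\bf (I)} in a punctured neighborhood of $0$, the field $X$ has no zero and
$dh$ has no zero on $Z$.
\end{quote}
\end{lemma}

\begin{proof}
If zeros of $X$ accumulate at $0$, curve selection gives an analytic curve of
zeros, which is a separatrix. Suppose now that $0$ is a non-isolated point of
$\Sigma=\{h=0,\ dh=0\}$. As $h$ has no multiple factor, $\dim\Sigma\leq1$, so
$\Sigma\setminus\{0\}$ is a smooth curve near $0$. The flow $\phi_t$ of $X$
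satisfies $h\circ\phi_t=h\exp\int_0^t k\circ\phi_s\,ds$, so it preserves
$\Sigma$. Thus $X$ is tangent to $\Sigma\setminus\{0\}$, and curve selection in
this set gives an analytic separatrix.
\end{proof}

Until the end of Section~\ref{sec:proof} we assume (I). At each point of
$Z\setminus\{0\}$ exactly one $f_j$ then vanishes, and there
\begin{equation}\label{eq:V}
V=n_j\nabla h\neq0 .
\end{equation}
The next lemma is a variant of a classical one of Milnor \cite[\S3]{Mil}.

\begin{lemma}\label{lem:milnor}
Let $p\neq0$ be close enough to $0$. If $V(p)=\lambda p$ with $\lambda\in\R$,
then $\lambda h(p)>0$.
\end{lemma}

\begin{proof}
Otherwise, curve selection in $\{p\neq0:\ V\wedge p=0,\ h\la V,p\ra\leq0\}$
gives an analytic curve $\g$ along which $V(\g)=\lambda\g$ and
$\lambda h(\g)\leq0$, where $\lambda=\lambda(t)$. For small $t>0$ we have
$\la\g,\g'\ra>0$. If $h\circ\g\equiv0$, then \eqref{eq:V} gives both
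$\lambda\neq0$ and $\lambda\la\g,\g'\ra=\la V(\g),\g'\ra=0$, which is absurd.
If not, $f\circ\g$ is a non-zero series without constant term, and
\[
\lambda h(\g)\la\g,\g'\ra=h(\g)^2\,\frac{(f\circ\g)'}{f\circ\g}>0
\]
for small $t>0$, again a contradiction.
\end{proof}

In particular, $V$ has no zero in a punctured neighborhood of $0$, and $Z$ is
transversal to all small spheres centered at $0$.

\section{The Poincar\'e--Hopf index along the link}\label{sec:index}

We recall the form of the Poincar\'e--Hopf formula that we need. Let $M$ be a
compact smooth surface, not necessarily connected or orientable, with a
continuous line field defined off finitely many interior points. Suppose that
the line field is spanned by a vector field around each of these points $p$,
and let $\ind_p$ be the index of that vector field. Suppose also that it is
spanned by a vector field $W$ along $\partial M$. Write $W=a\nu+b\tau$, where
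$\nu$ points outwards and $\tau\neq0$ is tangent to $\partial M$. Let $w(W)$ be
the total winding number of $(a,b)$ around $0\in\R^2$ when each boundary circle
is traversed in the direction of $\tau$. It does not depend on $\nu$ or $\tau$,
and
\begin{equation}\label{eq:PH}
\sum_p\ind_p=\chi(M)+w(W).
\end{equation}
For closed orientable surfaces this is \cite[Part II, Ch.~III]{Hop}, and the
orientation cover gives the non-orientable case. The case with boundary follows
by gluing a disc to each boundary circle. The field extends to the disc with
one singular point, whose index is $1$ minus the winding number on that circle.

Let $B$ be a closed ball of small radius $\eps$ centered at $0$, on which (I)
and Lemma~\ref{lem:milnor} hold. Let $S=\partial B$ and let $n=p/\|p\|$ be its
outer normal. The \emph{link} $C=Z\cap S$ is a finite union of disjoint
circles, a priori possibly empty. Choose a unit tangent field $\tau$ on $C$.
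Since $X$ is tangent to $Z$, and $Z$ is transversal to $S$, the map
\[
\big(\la X,n\ra,\la X,\tau\ra\big):C\longrightarrow\R^2
\]
does not vanish. Denote by $w$ its total winding number, with $C$ oriented by
$\tau$.

\begin{proposition}\label{pro:winding}
We have $w=-1$. In particular, $C\neq\emptyset$.
\end{proposition}

\begin{proof}
Put $N=V/\|V\|$ and $S_\pm=S\cap\{\pm h\geq0\}$. These are two compact surfaces
with boundary $C$. By Lemma~\ref{lem:milnor}, $N\neq-n$ on $S_+$. There we can
therefore project $X$ onto the sphere in the direction of $N+n$:
\[
W=X-\frac{\la X,n\ra}{1+\la N,n\ra}\,(N+n).
\]
Since $\la X,N\ra=0$, we get
\[
\la W,n\ra=0,\qquad \la W,N\ra=-\la X,n\ra .
\]
So $W$ is tangent to $S$. It has no zero, for $W=0$ would give $\la X,n\ra=0$
and then $X=W=0$.

Along $C$, write $W=a\nu+b\tau$, where $\nu$ is tangent to $S$, orthogonal to
$\tau$ and points out of $S_+$. By \eqref{eq:V}, we have $\la\tau,N\ra=0$ and
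$\la\nu,N\ra<0$. Hence $b=\la X,\tau\ra$, and the equality
$a\la\nu,N\ra=-\la X,n\ra$ shows that $a$ is $\la X,n\ra$ times a positive
function. Thus $w(W)=w$, and \eqref{eq:PH} gives
\[
\chi(S_+)+w=0.
\]
The same argument, with $(-h,-N)$ in place of $(h,N)$, gives $\chi(S_-)+w=0$.
As $\chi(S_+)+\chi(S_-)=\chi(S)+\chi(C)=2$, we conclude that $w=-1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now prove the first assertion of Theorem~\ref{th:main}. The two classical
reduction theorems are used in the following form.

\begin{enumerate}[(R1)]
\item (Hironaka \cite{Hir}; see also \cite{BM}.) Let $h$ be a real analytic
germ at $(\R^3,0)$ without multiple factors, such that $dh\neq0$ on
$Z\setminus\{0\}$, where $Z=h^{-1}(0)$. There are a neighborhood $U$ of $0$, a
non-singular real analytic surface $\widetilde Z$ and a proper analytic map
$\sigma:\widetilde Z\to U$ with the following properties. If
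$E=\sigma^{-1}(0)$, then $\sigma$ maps $\widetilde Z\setminus E$ isomorphically
onto $(Z\cap U)\setminus\{0\}$. Moreover, $\|\sigma\|^2$ is locally a monomial
times a unit in suitable analytic coordinates.

\item (Seidenberg \cite{Sei}; see also \cite[\S8]{IY}.) Consider a real
analytic foliation with finitely many singular points on a non-singular
surface. After finitely many blow-ups of singular points, the linear part of a
local generator at each singular point has a non-zero eigenvalue.
\end{enumerate}
In (R1) one resolves $Z$ and then blows up points of $E$ until $\|\sigma\|^2$
is monomial. In (R2) one performs only those blow-ups of the complex reduction
whose centers are real.

Take $\sigma$ as in (R1). In local coordinates $(u,v)$ on $\widetilde Z$ we
have $X\circ\sigma=\alpha\,\partial_u\sigma+\beta\,\partial_v\sigma$ off $E$.
By Cramer's rule, $\alpha$ and $\beta$ are quotients of analytic functions.
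Clearing denominators and common factors, we obtain an analytic vector field
$Y=P\partial_u+Q\partial_v$, unique up to a unit, with $P,Q$ coprime and
\begin{equation}\label{eq:lift}
(X\circ\sigma)\wedge d\sigma(Y)=0 .
\end{equation}
These fields generate a foliation $\F$ with isolated singular points. Off $E$
it is the non-singular foliation given by $X$. So its singular points lie in
the compact set $E$ and are finite in number. Blowing up points of $E$
preserves the properties in (R1), so we may assume that $\F$ satisfies the
conclusion of (R2).

The set $E$ is a compact curve with normal crossings. Let $c\geq0$ be the
number of its \emph{corners}, the points where two local branches cross.

\begin{proposition}\label{pro:sum}
The indices of the singular points of $\F$ add up to $-c-1$.
\end{proposition}

\begin{proof}
Take the ball $B$ of Section~\ref{sec:index} inside $U$. Then
$M=\sigma^{-1}(B)$ is a compact surface whose boundary is identified with $C$.
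Along $C$, write $X=a\nu+b\tau$, where $\nu$ is tangent to $Z$, orthogonal to
$\tau$ and satisfies $\la\nu,n\ra=1$. Then $(a,b)=(\la X,n\ra,\la X,\tau\ra)$.
By \eqref{eq:PH} and Proposition~\ref{pro:winding}, the sum of the indices is
$\chi(M)-1$.

As $Z$ is transversal to the small spheres,
$\|\sigma\|:M\setminus E\to(0,\eps]$ is a proper submersion, so
$M\setminus E\cong C\times(0,\eps]$. Collapsing the subcomplex $E$ to a point
therefore turns $M$ into the cone over $C$, which is contractible. Hence
$\chi(M)=\chi(E)$. Finally, $E$ consists of some disjoint circles and a graph
with $c$ vertices of valence four, hence with $2c$ edges. So $\chi(E)=-c$.
\end{proof}

The local facts that remain are well known; we include their proof.

\begin{lemma}\label{lem:saddle}
Let $Y=P\partial_u+Q\partial_v$ be an analytic vector field with an isolated
zero at $0\in\R^2$, whose linear part has a non-zero eigenvalue. Then its index
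is at least $-1$. If the index is $-1$, then $Y$ has two non-singular real
formal separatrices with distinct tangents.
\end{lemma}

\begin{proof}
If $\det DY(0)>0$, the index is $1$. Otherwise the eigenvalues are real, and we
may number them so that $\lambda_1\neq0$ and $\lambda_1\lambda_2\leq0$. In
suitable linear coordinates, $P=\lambda_1u+\cdots$ and $Q=\lambda_2v+\cdots$.
The smooth curve $P=0$ cuts a small circle into two arcs. On each of them $Y$
stays in a closed half-plane, so it turns by at most $\pi$. Hence the index is
at least $-1$.

The curve $v=\varphi(u)=\sum_{i\geq2}\varphi_iu^i$ is invariant if
$P(u,\varphi)\varphi'=Q(u,\varphi)$. The coefficient of $u^i$ in this equation
expresses $(i\lambda_1-\lambda_2)\varphi_i$ in terms of
$\varphi_2,\dots,\varphi_{i-1}$. Since $i\lambda_1-\lambda_2\neq0$, there is a
real formal solution. Since also $i\lambda_2-\lambda_1\neq0$, exchanging $u$
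and $v$ gives a second separatrix, tangent to the other axis.
\end{proof}

\begin{proof}[End of the proof]
By Proposition~\ref{pro:sum} and Lemma~\ref{lem:saddle}, at least $c+1$
singular points of $\F$ have index $-1$. One of them, say $p$, is not a corner.
Choose coordinates at $p$ in which $\|\sigma\|^2$ is $u^m$ times a unit, and
let $Y=P\partial_u+Q\partial_v$ be the generator of $\F$. By
Lemma~\ref{lem:saddle}, $Y$ has a real formal separatrix $\delta(t)$
transversal to $E=\{u=0\}$. The formal curve $\g=\sigma\circ\delta$ satisfies
$\g(0)=0$, and it is non-zero because $\|\g\|^2$ has order $m$.

Write $Y(\delta)=\mu\delta'$. As $P$ and $Q$ are coprime, the ideal $(P,Q)$
contains a power of $u$, so $\mu\neq0$. Substituting $\delta$ in
\eqref{eq:lift} gives $\mu\,X(\g)\wedge\g'=0$. Therefore $\g$ is a real formal
separatrix of $X$. Together with Lemma~\ref{lem:isolated}, this proves the
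first assertion of Theorem~\ref{th:main}.
\end{proof}

\section{An example}\label{sec:example}

It remains to prove the second assertion. As in \cite{MS}, we unfold a planar
vector field with a divergent separatrix, and the parameter $z$ is the first
integral. We obtain it by substituting $s=x^2+y^2+z^2$ in Euler's equation
$s^2\,dy/ds=s-y$. The substitution reduces the convergent separatrix $s=0$ of
that equation to a single real point.

\begin{example}
Put $s=x^2+y^2+z^2$ and
\[
X=\big(y^2+(s-y)^2\big)\frac{\partial}{\partial x}
  +2x(s-y)\frac{\partial}{\partial y}.
\]
The origin is the only zero of $X$, and $z$ is a first integral. We claim that
$X$ has no real analytic separatrix.

A direct computation gives
\[
X(s)=2xs^2,\qquad X(y)=2x(s-y).
\]
Suppose that $\g(t)=(x(t),y(t),z(t))$ is an analytic separatrix, with
$X(\g)=\mu\g'$. The series $s\circ\g$ is non-zero with positive leading
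coefficient, so after an analytic reparametrization $s\circ\g=t^m$ for some
$m\geq1$. The first component $y^2+(t^m-y)^2$ of $X(\g)$ is non-zero, so
$\mu\neq0$. Along $\g$ we have $\mu s'=2xs^2$ and $\mu y'=2x(s-y)$. Hence
$s^2y'=(s-y)s'$, that is,
\[
\tfrac1m\,t^{m+1}y'+y=t^m .
\]
For $y=\sum_j y_jt^j$, this gives $y_m=1$ and $y_{(i+1)m}=-i\,y_{im}$ for all
$i\geq1$. Thus $y_{(i+1)m}=(-1)^i\,i!$ and $y(t)$ diverges. This contradiction
proves the claim and completes the proof of Theorem~\ref{th:main}.
\end{example}

\end{document}
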